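# A counting proof of the Bamberg–Lee–Momihara–Xiang hemisystem theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamberg, Lee, Momihara and Xiang proved that, for every prime power $q\equiv3\pmod 4$, the Hermitian surface $\mathsf H(3,q^2)$ has a hemisystem admitting $C_{(q^3+1)/4}:C_3$. Their proof is a long computation with Gauss sums. We describe their hemisystem by means of the squaring map of $\mathbb F_{q^6}$ and reduce the theorem to counting the solutions of $xz-y^2=\lambda$ over $\mathbb F_q$. The proof uses no Gauss sums, additive characters or cyclotomy.

## 1. Introduction

A *hemisystem* of $\mathsf H(3,q^2)$, $q$ odd, is a set of lines containing exactly half of the lines on each point. Segre [11] found the first example, for $q=3$, and Cossidente and Penttila [4] constructed one for every odd $q$. Computer searches [1, 4] found further examples, invariant under a cyclic group of order $q^2-q+1$. Bamberg, Lee, Momihara and Xiang [3, Theorem 1.1] then proved that for every $q\equiv3\pmod4$ there is a hemisystem admitting $C_{(q^3+1)/4}:C_3$.

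**Previous proofs.** The proof in [3] computes all additive character values of a union of cyclotomic classes of index $4(q^2+q+1)$. It uses:

- the Davenport–Hasse lifting and product formulas;
- the evaluation of semiprimitive Gauss sums;
- the relation between Gauss sums and Singer difference sets;
- a new Gauss sum identity, whose sign is determined by induction on prime factors;
- the character values of half of a quadratic cone, adapted from [6].

Momihara and Xiang [8] unified this construction with that of [6], and further generalizations appear in [7, 9]. These treatments rest on the same Gauss sum computation; see [8, Lemma 4.1]. I know of no earlier proof that avoids it.

**What is new.** We give a short elementary proof that needs none of these ingredients. It yields a group twice as large at no extra cost.

> **Theorem.** For every prime power $q\equiv3\pmod4$, the Hermitian surface $\mathsf H(3,q^2)$ has a hemisystem admitting $C_{(q^3+1)/4}:C_6$, and hence admitting its subgroup $C_{(q^3+1)/4}:C_3$.

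There are two new ideas. First, in the dual quadric we write points as $\langle z^2\rangle$, which turns collinearity into a question about sums of two squares. Second, we compute only the difference of two counts, and the one difficult term cancels in that difference.

The field model of the quadric is the one used in [1, 3]. The half cone comes from [5, 6]. The concluding sum-of-squares argument is a standard device, related to the characterization of $m$-ovoids in [2].

Section 2 is the whole proof. Section 3, which the theorem does not need, checks that our hemisystem is the one constructed in [3].

**Background assumed.** Besides basic properties of finite fields, we use two textbook facts.

* Over $\mathbb F_q$, $q$ odd, a nondegenerate symmetric bilinear space of dimension 3 is the orthogonal sum of a hyperbolic plane and a 1-space. One of dimension 6 is elliptic exactly when minus its determinant is a nonsquare.
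* The points and lines of the elliptic quadric $\mathcal Q^-(5,q)$ form a generalized quadrangle with $q+1$ points on each line and $q^2+1$ lines on each point. Its dual is isomorphic to $\mathsf H(3,q^2)$ [10, 3.1.1 and 3.2.3].

It therefore suffices to find a set of points of $\mathcal Q^-(5,q)$ that contains half of every line and admits the stated group.

## 2. Proof of the theorem

Let $F=\mathbb F_q\subset K=\mathbb F_{q^3}\subset E=\mathbb F_{q^6}$. Let $\eta$ be the quadratic character of $K$, with $\eta(0)=0$, so that $u\in K$ has $1+\eta(u)$ square roots in $K$. Since $[K:F]$ is odd, $\eta$ restricts to the quadratic character of $F$. In particular $\eta(-1)=-1$, so $E=K(i)$ with $i^2=-1$. For $x=r+is$ with $r,s\in K$, write
$$\bar x=r-is,\qquad \operatorname{Re}x=r,\qquad N(x)=x\bar x=r^2+s^2 .$$
We write $\langle x\rangle$ for the projective point $Fx$.

### Step 1. Half of a cone

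The trace form $\operatorname{Tr}_{K/F}(uv)$ is nondegenerate. Choose an $F$-basis $e_0,e_1,e_2$ of $K$ in which $e_0,e_2$ is a hyperbolic pair orthogonal to $e_1$. Let $T$ be the scalar multiple of $\operatorname{Tr}_{K/F}$ with $T(e_1^2)=-2$, and rescale $e_0$ so that $T(e_0e_2)=1$. In these coordinates,
$$T(uv)=u_0v_2-2u_1v_1+u_2v_0. \tag{1}$$
Define
$$H=\{(\alpha^2,\alpha\beta,\beta^2):(\alpha,\beta)\in F^2\setminus\{(0,0)\}\}\subset K.$$
The $q+1$ points of the conic $T(u^2)=0$ are spanned by $(0,0,1)$ and the vectors $(1,t,t^2)$. The set $H$ consists of the multiples of these vectors by the $(q-1)/2$ nonzero squares of $F$. As $-1$ is a nonsquare,
$$\{u\in K^*:T(u^2)=0\}=H\sqcup(-H). \tag{2}$$
For $h,h'\in H$ with parameters $(\alpha,\beta)$ and $(\alpha',\beta')$, formula (1) gives
$$T(hh')=(\alpha\beta'-\alpha'\beta)^2. \tag{3}$$
This is a nonzero square unless $h$ and $h'$ are proportional, when it is zero. Hence
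$$\sum_{h\in H}\eta\bigl(T(hh')\bigr)=\frac{q(q-1)}2\qquad\text{for every }h'\in H. \tag{4}$$

### Step 2. A count

**Lemma.** *For $n\in K$, let $R(n)$ be the number of pairs $(r,s)\in K^2$ with $r^2+s^2=n$ and $T(r^2)=T(s^2)$. Then*
$$R(n)-R(-n)=-4q\,\eta\bigl(T(n)\bigr).$$

*Proof.* Put $\lambda=T(n)/2$. Writing $r^2=\pm u$ and $s^2=\pm v$, we have
$$R(\pm n)=\sum_{\substack{u+v=n\\ T(u)=T(v)=\lambda}}\bigl(1\pm\eta(u)\bigr)\bigl(1\pm\eta(v)\bigr).$$
On subtracting, the terms $1$ and $\eta(u)\eta(v)$ cancel. Each of $u$ and $v$ runs over the $q^2$ elements on which $T$ takes the value $\lambda$, so
$$R(n)-R(-n)=4\sum_{T(u)=\lambda}\eta(u)=4\Bigl(\#\{r\in K:T(r^2)=\lambda\}-q^2\Bigr).$$
By (1), the equation $T(r^2)=\lambda$ reads $r_0r_2-r_1^2=T(n)/4$. It has $q(q-1)$ solutions with $r_0\ne0$, and $q\bigl(1-\eta(T(n))\bigr)$ solutions with $r_0=0$. The total is $q^2-q\,\eta(T(n))$. ∎

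### Step 3. The hemisystem

On the $F$-space $E$, consider the symmetric bilinear form
$$B(x,y)=T\bigl(\operatorname{Re}(x\bar y)\bigr).$$
Since $B(r+is,r'+is')=T(rr')+T(ss')$, its determinant is a nonzero square, so $B$ is elliptic. Thus
$$\mathcal Q=\{\langle x\rangle:T(N(x))=0\}$$
is a quadric $\mathcal Q^-(5,q)$. By (2), the points of $\mathcal Q$ spanned by squares of $E$ are those of the two sets
$$P_+=\{\langle z^2\rangle:N(z)\in H\},\qquad P_-=\{\langle z^2\rangle:N(z)\in -H\}.$$
We have $\langle w^2\rangle=\langle z^2\rangle$ exactly when $w/z\in F^*\cup iF^*$, and then $N(w/z)$ is a square of $F^*$. So $P_+$ and $P_-$ are disjoint, and each of their points arises from exactly $2(q-1)$ elements $z$.

**Claim.** *Every line of $\mathcal Q$ meets $P_+$ and $P_-$ in equally many points.*

*Proof.* Define $f:\mathcal Q\to\mathbb Z$ to be $1$ on $P_+$, $-1$ on $P_-$, and $0$ elsewhere. For $S\subseteq\mathcal Q$, write $f(S)=\sum_{x\in S}f(x)$.

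Take a point $a=\langle b^2\rangle\in P_+\cup P_-$, and let $a^\perp$ be the set of points of $\mathcal Q$ orthogonal to it. We have $N(b)=\varepsilon h'$, where $h'\in H$ and $\varepsilon=f(a)$. The substitution $z\bar b=r+is$ is a bijection between elements $z\in E$ and pairs $(r,s)\in K^2$. Under it,
$$B(z^2,b^2)=T(r^2)-T(s^2),\qquad r^2+s^2=\varepsilon h'N(z).$$
So, for $u\in K$, exactly $R(\varepsilon h'u)$ elements $z$ satisfy both $N(z)=u$ and $B(z^2,b^2)=0$. By the Lemma and (4),
$$2(q-1)f(a^\perp)=\sum_{h\in H}\bigl(R(\varepsilon hh')-R(-\varepsilon hh')\bigr)=-4q\varepsilon\cdot\frac{q(q-1)}2 .$$
That is, $f(a^\perp)=-q^2f(a)$.

The $q^2+1$ lines of $\mathcal Q$ through $a$ lie in $a^\perp$ and cover each point of $a^\perp\setminus\{a\}$ once. Hence
$$\sum_{\ell\ni a}f(\ell)=f(a^\perp)+q^2f(a)=0\qquad\text{whenever }f(a)\neq0 .$$
Summing over all lines $\ell$ of $\mathcal Q$, we obtain
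$$\sum_\ell f(\ell)^2=\sum_{a\in\mathcal Q}f(a)\sum_{\ell\ni a}f(\ell)=0 .$$
So $f(\ell)=0$ for every line $\ell$. ∎

Choose $c\in\mathbb F_{q^2}$ with $N(c)=c^{q+1}=-1$. Multiplication by $c$ changes the sign of $B$, so it is an automorphism of $\mathcal Q$. By the Claim, every line therefore also meets $cP_+$ and $cP_-$ in equally many points.

The element $c$ is a nonsquare of $E$, because its norm is a nonsquare of $K$. All elements of $F$ are squares in $E$. Hence
$$\mathcal Q=P_+\sqcup P_-\sqcup cP_+\sqcup cP_- .$$
It follows that
$$\boxed{M=P_+\cup cP_+}$$
contains exactly half of the points of every line of $\mathcal Q$.

### Step 4. The group

The elements $\zeta\in E$ with $N(\zeta)=1$ form a cyclic group of order $q^3+1$. For each of them, the map $x\mapsto\zeta^2x$ preserves $B$, $P_+$ and $cP_+$. It is projectively trivial exactly when $\zeta\in F^*\cup iF^*$, that is, when $\zeta\in\{\pm1,\pm i\}$. These maps therefore induce a cyclic group $C\le\mathrm{PGL}(6,q)$ of order $(q^3+1)/4$ that stabilizes $M$.

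The Frobenius map $\phi(x)=x^q$ is $F$-linear, commutes with $N$, and preserves $T$ and $B$. By (3), two nonproportional vectors $u,v\in H\sqcup(-H)$ lie in the same half exactly when $T(uv)$ is a square. Two proportional vectors do so exactly when their ratio is a square. Both conditions are preserved by $\phi$, so $\phi(H)=\pm H$. Since $\phi^3$ is the identity on $K$, we get $\phi(H)=H$, and hence $\phi(P_+)=P_+$.

Now let $\sigma(x)=cx^q$. This is an automorphism of $\mathcal Q$ with
$$\sigma(P_+)=cP_+,\qquad \sigma(cP_+)=c^{q+1}P_+=P_+,$$
so it stabilizes $M$. It normalizes $C$, since $\sigma(\zeta^2x)=\zeta^{2q}\sigma(x)$. Also $\sigma^2(x)=-x^{q^2}$, so $\sigma^6$ is projectively trivial. For $0<j<6$, the map $\sigma^j$ is a constant multiple of $x\mapsto x^{q^j}$. It is therefore not multiplication by an element of $E$, and does not induce an element of $C$. Thus $C$ and $\sigma$ generate a subgroup
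$$C_{(q^3+1)/4}:C_6$$
of $\mathrm{PGL}(6,q)$ stabilizing $\mathcal Q$ and $M$.

This group acts faithfully on $\mathcal Q$. Indeed, a linear map fixing every point of $\mathcal Q$ is scalar on each line of $\mathcal Q$, and hence on $E$, because $\mathcal Q$ is connected and spans $E$. The subgroup generated by $C$ and $\sigma^2$ is the group $C_{(q^3+1)/4}:C_3$ of [3]. Passing to the dual quadrangle proves the theorem. ∎

## 3. Comparison with the original construction

We recall the set of [3, Construction 4.1]. Let $m=q^2+q+1$, let $\gamma$ be a primitive element of $E$, and put $\omega=N(\gamma)$ and $\operatorname{Tr}=\operatorname{Tr}_{K/F}$. Fix a point $\langle v\rangle$ of the conic $\operatorname{Tr}(u^2)=0$. Let $X\subset\mathbb Z_{2m}$ consist of the logarithms to base $\omega$ of
$$2v\qquad\text{and}\qquad \operatorname{Tr}(uv)\,u, \tag{5}$$
where $\langle u\rangle$ runs over the other points of the conic. Let $S_1$ and $S_2$ be the sets of residues $2x\bmod m$ for even and odd $x\in X$, respectively.

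Since $m\equiv1\pmod 4$ and $-(q+1)\equiv q^2\pmod m$, the set defined in [3] is
$$D=\bigl\{\gamma^k:(k\bmod4,\ k\bmod m)\in(\{0,3\}\times q^2S_1)\cup(\{1,2\}\times q^2S_2)\bigr\}.$$

**Proposition.** *The points spanned by elements of $D$ form one of the sets $M$, $cM$, $c^2M$, $c^3M$. In particular, $M$ is projectively equivalent to the hemisystem of [3].*

*Proof.* Write $\operatorname{Tr}=dT$. By (1), the Gram determinant of the trace form is $2d^3$. It also equals $\Delta^2$, where $\Delta=\det(e_j^{q^k})_{0\le j,k\le2}$. The Frobenius map permutes the three columns cyclically, so $\Delta\in F$. Hence $2d$ is a square in $F$.

For $u$ as in (5), it follows that
$$T\bigl(2v\cdot\operatorname{Tr}(uv)u\bigr)=2d\,T(uv)^2$$
is a nonzero square. So all the vectors (5) lie in one half $H'\in\{H,-H\}$. Since $\omega^{2m}$ generates the squares of $F^*$,
$$H'=\{\omega^x:x\bmod 2m\in X\}.$$
By Step 4, $H'$ is Frobenius-invariant. Therefore $qX=X$, and so $q^2S_j=S_j$ for $j=1,2$.

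The definition of $D$ now shows that $\gamma^{2x}\in D$ exactly when $x\bmod 2m\in X$, that is, when $N(\gamma^x)\in H'$. So the squares in $D$ give the point set $P_+$ or $P_-$.

The nonsquares in $D$ are the squares in $D$ multiplied by $\gamma^{-m}$. Write $\gamma^{-m}=cw^2$ with $w\in E$. Then $N(w)^2=-\omega^{-m}\in F^*$, so $N(w)\in F^*$, because $[K:F]$ is odd. Multiplication by $w^2$ therefore fixes or interchanges $P_+$ and $P_-$. So the nonsquares in $D$ give $cP_+$ or $cP_-$.

Finally, $c^2P_\pm=P_\mp$, since $N(c)=-1$. The four possible unions are thus $M$, $cM$, $c^2M$ and $c^3M$. ∎
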